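# A short proof of convergence to the wavelet renormalization fixed point of the critical Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stottmeister and Osborne showed that wavelet renormalization drives the critical Ising ground state to an explicit fixed point, the smeared vacuum of the $c=\frac12$ conformal field theory. They also showed that real-time fermion correlations converge at rate $2^{-m}$ after $m$ steps. We prove both statements together in about a page, from one exact identity and the inequalities $|e^{iv}-1|\le |v|$ and $|v-\sin v|\le |v|^3/6$. The proof needs less regularity and reaches longer times than the original. We show that its rate, time range and Sobolev exponent are optimal.

## 1. Introduction

### Known results

Stottmeister and Osborne [1] pass from the two-dimensional Ising model to the infinite transverse-field Ising chain. They renormalize the chain using a real, compactly supported, orthonormal scaling function $s\in C^r(\mathbb R)$. For sufficiently regular $s$, their main result is the following.

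- **(A)** The renormalized critical ground states converge to a quasi-free fixed point. It is the vacuum of the massless Majorana field, smeared with translates of $s$. Its spin correlations are given by Pfaffians and Toeplitz determinants.
- **(B)** After $m$ steps, fermionic correlation functions at lattice times $2^mt_i$, with $|t_i|\le T$, differ from their continuum limits by at most $C_T2^{-m}$. The error still tends to zero if $T=o(2^m)$.

The two parts have separate proofs in [1].

For (A), the correlations are written as integrals of finite products of the wavelet filter over growing intervals. The limit is taken using the infinite product formula for $\hat s$ and dominated convergence, with a decay estimate for the filter from [2, Lemma 3.7].

For (B), the covariances and the matrix propagators are compared separately. This takes a Cauchy–Schwarz argument with three auxiliary parameters, a four-term estimate for the propagators, and four suprema. The result involves Sobolev norms of total order four and a term $4^{-m}T^2$.

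I know of no other proof of (A) and (B). Related convergence theorems appear in [2] and [3, §7.4]. Error bounds for a different approximation, by wavelet quantum circuits, appear in [4, 5].

### What is new

We deduce (A) and (B) from a single pointwise estimate, inequality (7) below. Two observations make this possible.

1. Renormalizing $m$ times amounts exactly to replacing a symbol $F(k)$ by $F(2^{-m}k)$ under an integral with a *fixed* integrable weight. No filter products or decay estimates are needed.
2. A ground-state covariance is a spectral projection of the Hamiltonian, so time evolution multiplies it by a *scalar* phase. No matrix propagators need to be compared.

The identity in the first observation is standard multiresolution analysis [6]; compare also [7, Lemma 2.1]. It occurs in the appendix of [1] at the start of the proof of (B), but is not used there for (A). We prove it below, and we use no lemma from [1] or [2].

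The shorter argument also gives stronger conclusions.

| | [1] | This paper |
|---|---|---|
| Convergence | regular $s$ | no regularity |
| Rate $2^{-m}$ | Sobolev norms of total order 4 | $s\in H^{3/4}$, optimal exponent |
| Time dependence, smooth $s$ | $2^{-m}+4^{-m}(T+T^2)$ | $2^{-m}+4^{-m}T$ |
| Range of times | $o(2^m)$ | $o(4^m)$, optimal |

Section 2 gives the setting and the theorem, and Section 3 is the whole proof. Section 4 reads off the explicit formulas of [1], including its other scaling limits. Section 5 treats optimality and is not needed for (A) or (B). Real-time *spin* correlations, for which [1] offers only a sketch, are not considered.

## 2. Setting and theorem

### Fermions

Let $\mathfrak A$ be the CAR algebra generated by $a_j$, $j\in\mathbb Z$. Put $x_j=a_j+a_j^*$ and $y_j=i(a_j-a_j^*)$. For $f\in\ell^2(\mathbb Z;\mathbb C^2)$ let

$$B(f)=\frac1{\sqrt2}\sum_j\big(f_j^1x_j+f_j^2y_j\big).$$

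Then $B(f)^*=B(\bar f)$ and $\{B(f)^*,B(g)\}=\langle f,g\rangle$, so $\|B(f)\|\le\|f\|$. Creation and annihilation operators are special cases, since $a^*(\xi)=B\big((\xi,i\xi)/\sqrt2\big)$. The same relations over $L^2(\mathbb R;\mathbb C^2)$ define the continuum fields. An isometry $V$ that commutes with complex conjugation induces a $*$-homomorphism $B(f)\mapsto B(Vf)$.

A state $\rho$ is *quasi-free* if its odd correlations vanish and its even ones obey Wick's rule:

$$\rho(B_1\cdots B_{2n})=\sum_{\text{pairings}}\pm\prod_{\text{pairs }i<j}\rho(B_iB_j).\tag{1}$$

The sign is that of the pairing, and there are $(2n-1)!!$ terms. The state has *covariance* $S$ if $\rho(B(f)^*B(g))=\langle f,Sg\rangle$. See [8] for this formalism.

We write $\hat f(\theta)=\sum_je^{-ij\theta}f_j$ and $\hat s(k)=\int e^{-ikv}s(v)\,dv$. We identify translation-invariant operators with their Fourier symbols.

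### The chain

The Hamiltonian is

$$H=-\sum_j\big(J\sigma^{(3)}_j\sigma^{(3)}_{j+1}+\Gamma\sigma^{(1)}_j\big).$$

The Jordan–Wigner transformation identifies the even spin algebra with the even part of $\mathfrak A$ [9, 10], through

$$\sigma^{(1)}_j=ix_jy_j,\qquad \sigma^{(3)}_j\sigma^{(3)}_{j+1}=iy_jx_{j+1}.$$

We have chosen the signs that reproduce the two-point functions of [1]. Since $[H,x_j]=2i(\Gamma y_j-Jy_{j-1})$ and $[H,y_j]=-2i(\Gamma x_j-Jx_{j+1})$, the dynamics is $B(f)\mapsto B(e^{ith}f)$, where

$$h(\theta)=2\begin{pmatrix}0&-i\bar z\\ iz&0\end{pmatrix},\qquad z=\Gamma-Je^{i\theta}.$$

As in [1], the initial states are the usual equilibrium states. These are quasi-free with covariance $(1+e^{-\beta h})^{-1}$. At $\beta=\infty$ the covariance is the positive spectral projection of $h$.

At criticality $\Gamma=J$. We choose the unit of time so that $J=\frac12$; for general $J$, replace $T$ by $2JT$ in the bounds. Then

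$$h(\theta)=2\sin(\theta/2)\,\Sigma(\theta),\qquad \Sigma(\theta)=\begin{pmatrix}0&e^{-i\theta/2}\\ e^{i\theta/2}&0\end{pmatrix}.$$

Since $\Sigma(\theta)^2=1$, the positive eigenvalue and its projection are, almost everywhere,

$$E(\theta)=2|\sin(\theta/2)|,\qquad P(\theta)=\tfrac12\big(1+\operatorname{sgn}(\sin\tfrac\theta2)\,\Sigma(\theta)\big).$$

The critical ground state $\omega_0$ has covariance $P$.

The massless continuum field has one-particle Hamiltonian $h_c(k)=k\Sigma(0)$. Its vacuum $\Omega$ is quasi-free with covariance

$$P_c(k)=\tfrac12\big(1+\operatorname{sgn}(k)\,\Sigma(0)\big).$$

### Renormalization

Let $s\in L^2(\mathbb R)$ be real and supported in an interval of integer length $L$. Assume that its integer translates are orthonormal and that it satisfies the scaling equation $s=\sqrt2\sum_lc_l\,s(2\,\cdot-l)$. Define the isometries

$$(Rf)_l=\sum_jc_{l-2j}f_j,\qquad Wf=\sum_jf_j\,s(\cdot-j).$$

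The renormalization map is $\alpha(B(f))=B(Rf)$. Throughout, $\varepsilon=2^{-m}$.

For vectors $f_1,\dots,f_{2n}$ and times $t_1,\dots,t_{2n}$, the correlation functions compared in [1] are

$$G_m=\omega_0\Big(\prod_{j=1}^{2n}B\big(e^{it_jh/\varepsilon}R^mf_j\big)\Big),\qquad
G=\Omega\Big(\prod_{j=1}^{2n}B\big(e^{it_jh_c}Wf_j\big)\Big).$$

For an odd number of fields both vanish. Our constants are the moments

$$M_p=\sup_{\|f\|=1}\frac1{2\pi}\int_{\mathbb R}|k|^p\,|\hat s(k)|^2\,|\hat f(k)|^2\,dk,$$

which depend only on $s$.

**Theorem.**

**(a)** *The states $\omega_0\circ\alpha^m$ converge weak\* to the quasi-free state $\omega$ with*

$$\omega(B(f)^*B(g))=\frac1{2\pi}\int_{\mathbb R}|\hat s(k)|^2\,\hat f(k)^*P_c(k)\,\hat g(k)\,dk,\tag{2}$$

*and $\omega\circ\alpha=\omega$. For fixed $f_1,\dots,f_{2n}$ and any $T_m=o(4^m)$, we have $G_m-G\to0$ uniformly in $|t_j|\le T_m$.*

**(b)** *Let $T>0$. If $\|f_j\|\le1$ and $|t_j|\le T$ for all $j$, then*

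$$|G_m-G|\le n\,(2n-1)!!\left(\frac{M_1}{4}\,2^{-m}+\min\Big\{M_{3/2}\sqrt{T/6}\;2^{-m},\ \frac{M_3T}{12}\,4^{-m}\Big\}\right).\tag{3}$$

*If $s\in H^r$ for an integer $r\ge1$, then $M_p\le\big(L\|s^{(r)}\|_2^2\big)^{p/(2r)}$ for $0<p\le2r$. In particular, $|G_m-G|\le C_T2^{-m}$ for every $s\in H^1$, and hence for every $s\in C^1$.*

## 3. Proof

**Step 1: renormalization is a dilation.** For every bounded $2\pi$-periodic matrix symbol $F$,

$$\langle R^mf,FR^mg\rangle=\frac1{2\pi}\int_{\mathbb R}|\hat s(k)|^2\,\hat f(k)^*F(\varepsilon k)\,\hat g(k)\,dk.\tag{4}$$

To see this, let $W_\varepsilon f=\varepsilon^{-1/2}\sum_jf_j\,s(\cdot/\varepsilon-j)$. This is an isometry by orthonormality. The scaling equation says that $W_{\varepsilon/2}R=W_\varepsilon$, so $W_\varepsilon R^m=W$. Also $\widehat{W_\varepsilon f}(k)=\varepsilon^{1/2}\hat s(\varepsilon k)\hat f(\varepsilon k)$, so $W_\varepsilon F=F(\varepsilon\,\cdot)W_\varepsilon$. Applying $W_\varepsilon$ to both vectors on the left of (4) therefore gives $\langle Wf,F(\varepsilon\,\cdot)Wg\rangle$, which is the right side.

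**Step 2: two fields.** Let $n=1$, and put $f=\bar f_1$, $g=f_2$ and $t=t_2-t_1$. Then

$$G_m=\langle R^mf,Pe^{ith/\varepsilon}R^mg\rangle,\qquad G=\langle Wf,P_ce^{ith_c}Wg\rangle.$$

Since $hP=EP$ and $h_cP_c=|k|P_c$, identity (4) gives

$$G_m-G=\frac1{2\pi}\int|\hat s|^2\,\hat f^*D\,\hat g\,dk,\qquad
D(k)=e^{itE(\varepsilon k)/\varepsilon}P(\varepsilon k)-e^{it|k|}P_c(k).\tag{5}$$

For almost every real $\theta$,

$$\|P(\theta)-P_c(\theta)\|\le\frac{|\theta|}4,\qquad \big|E(\theta)-|\theta|\big|\le\frac{|\theta|^3}{24}.\tag{6}$$

Indeed, the norm equals $\frac12|e^{i\theta/2}-1|$ for $0<|\theta|<2\pi$, and it is at most $1$ everywhere. The second bound follows from $|v-\sin v|\le|v|^3/6$ at $v=\theta/2$.

Now $P_c(k)=P_c(\varepsilon k)$ and $|t|\le 2T$. Hence

$$\boxed{\ \|D(k)\|\le\frac{\varepsilon|k|}{4}+\min\Big\{2,\ \frac{T\varepsilon^2|k|^3}{12}\Big\}.\ }\tag{7}$$

The right side tends to zero for each $k$ if $T=T_m=o(\varepsilon^{-2})$. Moreover $\|D\|\le2$, and $|\hat s|^2|\hat f||\hat g|=|\widehat{Wf}||\widehat{Wg}|$ is integrable. Dominated convergence in (5) gives $G_m-G\to0$, uniformly in the times.

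For the rate, bound $\min\{2,v\}$ in (7) by either $\sqrt{2v}$ or $v$. By Cauchy–Schwarz,

$$\frac1{2\pi}\int|k|^p|\hat s|^2|\hat f||\hat g|\,dk\le M_p\|f\|\|g\|.$$

This gives (3) for $n=1$.

**Step 3: any number of fields.** We may assume $\|f_j\|\le1$. Each of the $(2n-1)!!$ terms in (1) is then a product of $n$ two-point functions of modulus at most $1$. Replace the factors one at a time. This shows that $|G_m-G|$ is at most $n(2n-1)!!$ times the largest two-point error, which proves (3) and $G_m-G\to0$ for all $n$.

Taking all $t_j=0$, the states $\omega_0\circ\alpha^m$ converge on polynomials in the fields. By density they converge on $\mathfrak A$, and the limit is quasi-free and satisfies (2). Finally, $\omega\circ\alpha=\lim_m\omega_0\circ\alpha^{m+1}=\omega$.

**Step 4: the constants.** At almost every point, at most $L$ terms of $(Wf)^{(r)}=\sum_jf_j\,s^{(r)}(\cdot-j)$ are nonzero. Cauchy–Schwarz gives $\|(Wf)^{(r)}\|_2^2\le L\|s^{(r)}\|_2^2\|f\|^2$, that is, $M_{2r}\le L\|s^{(r)}\|_2^2$. For $\|f\|=1$, the measure $|\hat s|^2|\hat f|^2dk/2\pi$ has mass one. So $M_p\le M_{2r}^{p/(2r)}$ by Jensen's inequality. ∎

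The appendix of [1] states its two-point bound with products of weighted norms of $|\hat s|^{1-\gamma}\hat f$ and $|\hat s|^{\gamma}\hat g$. Bounds of that form also follow from (5) and (7), by distributing the weights accordingly in the Cauchy–Schwarz inequality of Step 2.

## 4. Explicit formulas

All our covariance symbols have the form

$$S_u=\frac12\begin{pmatrix}1&-i\bar u\\ iu&1\end{pmatrix}.$$

The lattice equilibrium state has $u=(z/|z|)\tanh(\beta|z|)$, and $P_c$ has $u=-i\operatorname{sgn}k$. Suppose a state $\rho$ has two-point function $\langle Wf,S_uWg\rangle$. Substituting $a^*(\xi)=B\big((\xi,i\xi)/\sqrt2\big)$ gives

$$\begin{aligned}
\rho(a(\xi)a^*(\eta))&=\frac1{4\pi}\int(1+\operatorname{Re}u(k))\,|\hat s(k)|^2\,\overline{\hat\xi(k)}\,\hat\eta(k)\,dk,\\
\rho(a^*(\xi)a^*(\eta))&=-\frac i{4\pi}\int\operatorname{Im}u(k)\,|\hat s(k)|^2\,\hat\xi(-k)\,\hat\eta(k)\,dk.
\end{aligned}\tag{8}$$

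With $u=-i\operatorname{sgn}k$, these are the fixed-point formulas of [1].

### Chiral fields

The fields $e^{\pm i\pi/4}a_j+e^{\mp i\pi/4}a_j^*=(x_j\pm y_j)/\sqrt2$ correspond to the eigenvectors $(1,\pm1)$ of $\Sigma(0)$. In this basis $P_c$ is diagonal, with entries $\frac12(1\pm\operatorname{sgn}k)$. So (2) describes two uncorrelated chiral Majorana fields, each in its vacuum. These are the two $c=\frac12$ halves of the Ising theory.

### Spin correlations

An even state of $\mathfrak A$ defines a spin state that vanishes on odd spin observables. By part (a), the renormalized spin states converge on the whole spin algebra.

For $j_1\le\dots\le j_{2n}$, let $I$ be the set of integers in $[j_1,j_2)\cup\dots\cup[j_{2n-1},j_{2n})$. Then

$$\sigma^{(3)}_{j_1}\cdots\sigma^{(3)}_{j_{2n}}=\prod_{l\in I}iy_lx_{l+1}.$$

Formula (2) gives $\omega(x_jx_l)=\omega(y_jy_l)=\delta_{jl}$ and $\omega(iy_jx_l)=b_{l-j}$, where

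$$b_d=\frac1\pi\int_0^\infty|\hat s(k)|^2\sin(kd)\,dk.$$

Only pairings that match each $y$ with an $x$ survive in (1). Therefore

$$\omega\big(\sigma^{(3)}_{j_1}\cdots\sigma^{(3)}_{j_{2n}}\big)=\det\big(b_{l+1-j}\big)_{j,l\in I}.$$

For two spins this is a Toeplitz determinant. (The mixed two-point function printed in the appendix of [1] has an extra term equal to $\delta_{jl}$. That term should be absent, since $\omega(a_ja_j^*)=\frac12$.)

### Other initial states

Let $\rho_m$ be quasi-free states whose covariance symbols satisfy $S_m(\varepsilon k)\to S(k)$ almost everywhere. Covariances have norm at most one. So (4), dominated convergence and Step 3 show that $\rho_m\circ\alpha^m$ converges to the quasi-free state with two-point function $\langle Wf,SWg\rangle$. This gives the remaining limits in [1].

- **Instability.** If $\beta=\infty$ and $\Gamma\ne J$, then $u(\varepsilon k)\to\operatorname{sgn}(\Gamma-J)$. By (8), the limit is the Fock state for $\Gamma>J$ and the anti-Fock state for $\Gamma<J$.

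- **Mass and temperature.** Suppose $J_m\to J>0$, $2^m(1-J_m/\Gamma_m)\to\mu$ and $2^{-m}\beta_m\to\beta_0$. Then $z_m(\varepsilon k)/\varepsilon\to J(\mu-ik)$. The limit is (8) with
$$u(k)=\frac{\mu-ik}{\sqrt{\mu^2+k^2}}\,\tanh\Big(\beta_0J\sqrt{\mu^2+k^2}\Big).$$

## 5. Optimality

**Proposition.**

1. *For every $s$, the rate $2^{-m}$ cannot be improved, even at equal times.*
2. *For every $s$, the condition $T_m=o(4^m)$ cannot be replaced by $T_m=O(4^m)$ in any bound that is uniform over unit vectors, such as (3).*
3. *The bound $C_T2^{-m}$ holds if $s\in H^{3/4}$. Conversely, if it holds for $n=1$ and $T=1$, then $s\in H^r$ for every $r<3/4$.*

*Proof.* (1) At criticality $\operatorname{Re}u(\theta)=|\sin(\theta/2)|$. By (4) and (8),

$$\omega_0(\alpha^m(a_0a_0^*))-\omega(a_0a_0^*)=\frac1{4\pi}\int|\sin(\varepsilon k/2)|\,|\hat s(k)|^2\,dk.$$

Divide by $\varepsilon$. By Fatou's lemma, the lower limit is at least $\frac1{8\pi}\int|k||\hat s|^2dk>0$.

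(2) Let $w=(1,1)/\sqrt2$ and $N\in\mathbb N$. Take $f_1=\delta_0w$ at time $0$ and $f_2=\delta_Nw$ at time $N$. Put

$$q(\theta)=\langle w,P(\theta)w\rangle=\tfrac12\big(1+\operatorname{sgn}(\sin\tfrac\theta2)\cos\tfrac\theta2\big),\qquad \varphi(k)=k-E(\varepsilon k)/\varepsilon.$$

Since $|\hat s|$ is even, Step 2 gives

$$G=\frac12,\qquad G_m=\frac1{2\pi}\int|\hat s(k)|^2\,q(\varepsilon k)\,e^{-iN\varphi(k)}\,dk.$$

Using $q(\theta)+q(-\theta)=1$, we obtain

$$\operatorname{Re}(G-G_m)=\frac1{2\pi}\int|\hat s(k)|^2\,q(\varepsilon k)\,\big(1-\cos N\varphi(k)\big)\,dk.\tag{9}$$

The integrand is nonnegative. Take $N=4^m$. For each $k>0$ we have $q(\varepsilon k)\to1$ and $N\varphi(k)\to k^3/24$. By Fatou's lemma, (9) has a positive lower limit.

(3) For the converse statement, take $N=1$ in (9) and put $\Lambda=\varepsilon^{-2/3}$. For $k\in[\Lambda,2\Lambda]$ we have $0<\varepsilon k\le2$, so $q(\varepsilon k)\ge\frac12$. Since $v^3/7\le v-\sin v\le v^3/6$ on $[0,1]$, we also have $\frac1{28}\le\varphi(k)\le\frac13$ there. An error $O(\varepsilon)$ therefore forces

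$$\int_\Lambda^{2\Lambda}|\hat s|^2\,dk=O(\Lambda^{-3/2}),\qquad \Lambda=2^{2m/3}.$$

These intervals cover $[1,\infty)$. Summing over $m$ gives $s\in H^r$ for all $r<3/4$.

For the direct statement, by (3) it suffices to show that $s\in H^{p/2}$ implies $M_p<\infty$. Periodicity of $\hat f$ gives

$$M_p\le\sup_\theta\sum_{k\in\theta+2\pi\mathbb Z}|k|^p|\hat s(k)|^2.$$

Choose $\chi\in C_c^\infty(\mathbb R)$ with $\chi s=s$, so that $\hat s=\hat\chi*\hat s/2\pi$. By Cauchy–Schwarz and $|k|\le(1+|k-v|)(1+|v|)$,

$$|k|^p|\hat s(k)|^2\le C\int(1+|k-v|)^p\,|\hat\chi(k-v)|\;(1+|v|)^p\,|\hat s(v)|^2\,dv.$$

Sum over $k\in\theta+2\pi\mathbb Z$. Since $\hat\chi$ decreases rapidly, the sum of $(1+|k-v|)^p|\hat\chi(k-v)|$ is bounded uniformly in $\theta$ and $v$. Hence $M_p\le C'\|s\|_{H^{p/2}}^2$. ∎

For example, the four-tap Daubechies function lies in $H^r$ for all $r<1$ [11], so it already achieves the rate $2^{-m}$. The Haar function is not in $H^{1/2}$. Its flow converges by part (a) of the Theorem, but not at that rate.
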